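# Avoiding shared clocks with a timetable: a short proof, and a correction, of the Balaguer–Chatain theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $A_1\parallel A_2$ be a network of timed automata in which $A_2$ tests clocks of $A_1$. When can these tests be eliminated, if information may be exchanged only at synchronisations?

**The known result.** The main theorem of Balaguer and Chatain [2, Theorem 3.10] states that the tests can be eliminated if a certain *contextual* transition system has *no restriction*. It also states that this condition is necessary when $A_2$ is deterministic. Theirs is the only proof I know.

That proof lets $A_2$ simulate one run of $A_1$. The simulated run may be forced to synchronise while the real run is not. Consequently the proof needs three constructions, in addition to three propositions and three lemmas:

- one for automata without urgent synchronisations;
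- one that computes and follows runs of maximal duration;
- one, only sketched, for the case where the maximum is not attained.

**What is new.** We give one construction for all cases, proved with two lemmas. Instead of choosing a run, $A_2$ consults a *timetable* that lists which clock constraints can hold in $A_1$ at each time after the last synchronisation. The timetable is ultimately periodic, so it fits in a finite automaton. A run that cannot continue simply drops out of it, so urgency and strict inequalities need no special treatment. Necessity is proved directly, by following one run through the given bisimulations. The only external result used is the region construction [1].

**The printed statement needs amending.** Read literally, the theorem of [2] is false in both directions. Section 6 gives small counterexamples. There are two causes.

1. The printed delay clause of "no restriction" is not the property that the proofs in [2] use. We use the latter, and prove sufficiency with no side condition.
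2. Under either reading, necessity needs a hypothesis on $A_1$. We prove it under explicit hypotheses. For arbitrary $A_1$, we deduce that the criterion is exact once the local edges of $A_1$ have distinct names.

**Credit and cost.** The definitions, and the idea of sending the state of $A_1$ at each synchronisation, are from [2]. The timetable combines familiar tools: state estimation [7], ultimate periodicity of durations [3, 6], counting clock wraps in a finite automaton [5], and timed automorphisms [4].

We simplify the proof, not the resulting automata. Our timetable has only a doubly exponential size bound, whereas the first construction of [2] is polynomial. We do not revisit the separate complexity results of [2].

## 2. Definitions and statement

### Networks

Guards are conjunctions of *atoms* $x\bowtie c$, where $c\in\mathbb N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. Invariants are conjunctions of upper bounds. All states, including the initial one, satisfy their invariants. The silent action is $\varepsilon$.

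As in [2], $A_1$ uses a set $X$ of clocks. The automaton $A_2$ resets only clocks of a disjoint set $Y$, but may test $X\cup Y$. Common visible actions are *synchronisations*. All other actions, including $\varepsilon$, are *local*.

A network state is a pair $(p,q)$. Here $p=(\ell,v)$ is a state of $A_1$, and $q=(m,w)$ consists of a location of $A_2$ and a valuation of $Y$. The invariant of $m$ is $I_m$. Each constraint $g$ of $A_2$ splits as $g^X\wedge g^Y$.

A *local path* is a finite sequence of delays and local actions of $A_1$. Let $P_d(S)$ be the set of states that $A_1$, running alone, reaches from $S$ by local paths of duration $d$. Cutting and concatenating paths gives
$$P_e(P_d(S))=P_{d+e}(S).$$
A local action of $A_1$ never violates $I_m$, because it can only lower clocks.

### Three transition systems

Let $T$ be the timed transition system of $A_1$, and $N$ that of the network. In both, a synchronisation $a$ that takes $A_1$ to $p_1$ is labelled $(a,p_1)$.

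The *contextual system* $C$ has states $(S,q)$, where $S$ is a nonempty set of states of $A_1$. It starts in $(P_0(p_{\rm init}),q_{\rm init})$ and has three kinds of steps.

- **Local action of $A_2$:** $(S,q)\xrightarrow{a}(S_1,q_1)$, where $S_1$ is the set of $p\in S$ for which $A_2$ can make the step $(p,q)\xrightarrow{a}(p,q_1)$.
- **Delay:** $(S,q)\xrightarrow{d}(S_1,q+d)$, where $S_1$ is the set of $p_1$ such that a local path of duration $d$ leads *in $N$* from $S\times\{q\}$ to $(p_1,q+d)$.
- **Synchronisation:** $(S,q)\xrightarrow{(a,p_1)}(P_0(p_1),q_1)$, if $(p,q)\xrightarrow{(a,p_1)}(p_1,q_1)$ for some $p\in S$.

We write $\Rightarrow$ for weak steps, which absorb silent actions and add up consecutive delays. We write $\approx$ for weak timed bisimilarity.

**Definition** [2, Definition 3.8]. $A_2$ *does not need to read the clocks of* $A_1$ if there are a network $A_1'\parallel A_2'$ and a map $\psi$ from its synchronisation labels to the original ones, such that:

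- each $A_i'$ has the same visible local actions as $A_i$;
- the two automata share no clocks, but at a synchronisation, after the resets, $A_2'$ may copy clocks of $A_1'$ into its own;
- the systems $T',N',C'$ of the new network, relabelled by $\psi$, satisfy
$$T'\approx T,\qquad N'\approx N,\qquad C'\approx C.$$

### The criterion

We say that $C$ has *no restriction* if the following hold at every reachable state $(S,q)$.

> **(A)** If $(S,q)\xrightarrow{a}(S_1,q_1)$ for a local action $a$, then $S_1=S$.
>
> **(D)** If $(S,q)\xrightarrow{d}(S_1,q+d)$, then $S_1=P_d(S)$.

Condition (D) holds automatically if no invariant of $A_2$ tests $X$, since $A_2$ then permits either all local paths of a given duration or none.

Definition 3.3 of [2] contains (A), but in place of (D) it prints the following.

> **(D₀)** If $(S,q)\xrightarrow{d}$, then for every $p\in S$ there is a local path of duration $d$ from $(p,q)$ in $N$.

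Condition (D) is what [2] actually uses: the proof of its Proposition 3.7 states (A) and (D) explicitly. Moreover, the examples with urgent synchronisations in [2, §4.3] satisfy (D) and violate (D₀).

An automaton is *deterministic* if it has no $\varepsilon$-edge and no two edges with the same source and label. It is *locally deterministic* if this holds for its local edges. We say that $A_1$ *can always wait* if each of its reachable states has local paths of every duration.

**Theorem.**

1. *If $C$ has no restriction, then $A_2$ does not need to read the clocks of $A_1$, and suitable $A_1',A_2',\psi$ can be computed.*
2. *Conversely, suppose that $A_2$ does not need to read the clocks of $A_1$, that $A_2$ is deterministic, and that $A_1$ has no $\varepsilon$-edge. Then (A) holds. Moreover:*
   - *(D) holds if $A_1$ is locally deterministic, or if no invariant of $A_2$ tests $X$;*
   - *(D₀) holds if $A_1$ can always wait.*

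Part 1 allows nondeterminism, silent edges, urgent synchronisations, strict constraints, and tests of $X$ on synchronisation edges. Neither part uses the non-Zeno assumption of [2].

Let $A_1^\#$ be $A_1$ with its local edges given distinct fresh visible names. It is locally deterministic, and the renaming does not change $C$. The theorem therefore gives:

**Corollary.** *Let $A_1$ be arbitrary and $A_2$ deterministic. Then $C$ has no restriction if and only if $A_2$ does not need to read the clocks of $A_1^\#$.*

## 3. The timetable

### Regions

Let $M\ge1$ bound the constants of the network. The *type* of a valuation, or of a state, is the conjunction of all atoms with constant at most $M$ that it satisfies. A clock is *small* if its value is at most $M$.

Two states lie in the same *region* if they have the same location, the same type, and the same ordering of the fractional parts of their small clocks. We use the standard facts from [1]. The region graph is finite and computable. If one state of a region can take an edge or a delay, then every state of that region can reach the same target region, by the same edge or by some delay respectively.

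### Ticks and slots

Fix a state $p=(\ell,v)$ of $A_1$, in a region $r$. Its *ticks* $0=t_0<t_1<\cdots$ are the times $t\ge0$ at which $t$ is an integer, or $v(x)+t$ is an integer for some $x$ that is small in $p$. The ticks divide time into *slots*
$$J_{2n}=\{t_n\},\qquad J_{2n+1}=(t_n,t_{n+1}).$$
If $k$ ticks lie in $[0,1)$, then $t_{n+k}=t_n+1$ for all $n$.

A timed automaton can follow the slots. Take fresh clocks $Z=\{z\}\cup\{\bar x:x\in X\}$. To *load* them from $p$ is to set $z=0$ and $\bar x=v(x)$. Define clocks $z_n$ and constants $c_n$ as follows.

- Put $z_0=z$.
- For $0<n<k$, choose a small $x$ with $v(x)+t_n$ integral. Put $z_n=\bar x$ and $c_n=\lceil v(x)\rceil$.
- For $n\ge k$, put $z_n=z_{n-k}$ and $c_n=1$.

The region $r$ determines $k$, the available choices, and the constants. We fix the choices once for each $r$.

The *metronome* of $r$ has locations $n\in\mathbb N$, with invariants $z_{n+1}\le c_{n+1}$. Its silent *tick edge* from $n$ to $n+1$ has guard $z_{n+1}=c_{n+1}$ and resets $z_{n+1}$.

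When loaded from $p$ and started in location $0$, the metronome enters location $n$ exactly at time $t_n$. While it is in location $n$, the guards
$$\sigma_{2n}:\ z_n=0,\qquad\qquad \sigma_{2n+1}:\ z_n>0\ \wedge\ z_{n+1}<c_{n+1}$$
say exactly that the time lies in $J_{2n}$ and in $J_{2n+1}$, respectively. Identifying $n$ with $n+k$ for $n\ge k$ makes the metronome finite.

**Lemma 1 (timetable).** *For $p\in r$ and $t\in J_j$, the set of types of the states in $P_t(p)$ depends only on $r$ and $j$. Call it $K_r(j)$. The sequence $(K_r(j))_{j\ge0}$ is ultimately periodic, with a computable prefix and period.*

*Proof.* First we show that the choice of $t$ within its slot is irrelevant. Let $t,\tilde t\in(t_n,t_{n+1})$. Choose an increasing bijection of this interval that sends $t$ to $\tilde t$. Repeat it on all integer translates of the interval, and extend it by the identity elsewhere. The result is an increasing bijection $f:\mathbb R\to\mathbb R$ with $f(s+1)=f(s)+1$. It fixes $0$, and it fixes $-v(x)$ for every small $x$.

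Take a local path of duration $t$ from $p$, and move each of its instants $s$ to $f(s)$. A clock that starts above $M$ stays above $M$ until it is reset. Every other clock value has the form $s-s_0$, where $s_0$ is the time of the last reset, or $-v(x)$ if there has been none. This value becomes $f(s)-f(s_0)$. For every integer $c$,
$$s\bowtie s_0+c\iff f(s)\bowtie f(s_0)+c .$$
So all types along the path are preserved, and hence so are all guards and invariants. We obtain a local path of duration $\tilde t$ from $p$ with the same final type.

Now delete the synchronisation edges of $A_1$, and run it from $p$ in parallel with the finite metronome loaded from $p$. The starting region of this product depends only on $r$. Let $U_n$ be the set of product regions reachable with exactly $n$ tick edges.

The region graph determines $U_0$, and determines $U_{n+1}$ from $U_n$ by a rule independent of $n$. There are finitely many sets of regions, so $(U_n)$ is effectively ultimately periodic.

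For $j\in\{2n,2n+1\}$, the types that occur in $P_t(p)$ for some $t\in J_j$ are exactly the $X$-types of the regions in $U_n$ that satisfy $\sigma_j$. By the first part, each of them occurs for every $t\in J_j$. The guards $\sigma_j$ are also ultimately periodic, so the lemma follows. ∎

## 4. Proof of sufficiency

### The automaton $A_1'$ announces its region

The locations of $A_1'$ are the regions of $A_1$, each with the invariant of its underlying location. Its clocks are $X$, and it starts in the region of $p_{\rm init}$.

Suppose that a delay leads from region $r$ to region $r_1$, and that an edge of $A_1$ labelled $a$ leads from $r_1$ to $r_2$. Then $A_1'$ has an edge from $r$ to $r_2$ with the same resets, guarded by the type of $r_1$. Its label is $a$ if $a$ is local, and $(r_1,a,r_2)$ otherwise. These triples form the new synchronisation alphabet.

Let $\pi$ map a state of $A_1'$ to the underlying state of $A_1$. Two states along one delay that have the same type lie in the same region, since no small clock reaches or leaves an integer between them. By induction along runs, location $r$ is therefore entered in a state of region $r$, and the guard above holds exactly when the current region is $r_1$.

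Put $\psi((r_1,a,r_2),p')=(a,\pi p')$. On reachable states, which are the only states of $A_1'$ we consider, $\pi$ is then a strong bisimulation. Hence
$$T'\approx T\qquad\text{and}\qquad \pi P_d(S')=P_d(\pi S').$$

### The automaton $A_2'$ follows the timetable

Its clocks are $Y\cup Z$. Its locations are triples $(m,r,n)$, where $m$ is a location of $A_2$, $r$ is the last region announced, and $n$ is a location of the metronome of $r$. Initially $m$ and $r$ are the initial location and region, and $n=0$.

Given $r$, call slot $j$ *safe for $m$* if every type in $K_r(j)$ satisfies $I_m^X$. The invariant of $(m,r,n)$ is the conjunction of

- $I_m^Y$ and $z_{n+1}\le c_{n+1}$;
- $z_n\le0$, if slot $2n+1$ is unsafe for $m$;
- $z_{n+1}<c_{n+1}$, if slot $2n+2$ is unsafe for $m$.

The last two conjuncts stop time from entering an unsafe slot. There are three kinds of edges from $(m,r,n)$.

**Tick.** The metronome's tick edge leads to $(m,r,n+1)$.

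**Local action.** Let $m\xrightarrow{g,a,\lambda}m_1$ be a local edge of $A_2$, with reset set $\lambda$. For each $j\in\{2n,2n+1\}$ such that some type in $K_r(j)$ satisfies $g^X\wedge I_{m_1}^X$, include
$$(m,r,n)\xrightarrow{\ g^Y\wedge\sigma_j,\ a,\ \lambda\ }(m_1,r,n).$$

**Synchronisation.** Let $m\xrightarrow{g,a,\lambda}m_1$ be a synchronisation edge of $A_2$. For each label $(r_1,a,r_2)$ with $r_1\models g^X$ and $r_2\models I_{m_1}^X$, include
$$(m,r,n)\xrightarrow{\ g^Y,\ (r_1,a,r_2),\ \lambda\ }(m_1,r_2,0).$$
This edge also reloads $Z$: it resets $z$ and copies each $x$ into $\bar x$.

By Lemma 1, for each $r$ these data are ultimately periodic in $n$. Identifying indices modulo the period, beyond the prefix, gives a computable finite automaton. We continue to write $n$ for its class.

No guard or invariant of $A_2'$ tests $X$. Only finitely many ticks occur in bounded time between two synchronisations, so the ticks introduce no Zeno behaviour.

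### Correctness

Assume (A) and (D). Let $u$ be a state of $A_2'$ with location $(m,r,n)$ and $Y$-valuation $w$. Its *$A_2$-part* is $q=(m,w)$. We say that $u$ *represents* a reachable state $(S,q)$ of $C$ if, for some $p_0\in r$ and $t\ge0$,

- $S=P_t(p_0)$, and
- $n$ and the values of $Z$ form a state that the metronome loaded from $p_0$ reaches at time $t$.

The initial state of $A_2'$ represents that of $C$. Whenever $u$ represents $(S,q)$, the current slot is safe for $m$, because every state of $S$ satisfies $I_m^X$.

Just after a tick or a load, all the $Z$-conjuncts of the invariant hold. So a tick that is due can always be taken, and taking it does not change the state represented. While a tick is due, no local-action edge is enabled.

**Lemma 2.** *Let $u$ represent $(S,q)$, and let $p\in S$.*

*(a) If no tick is due, the following are equivalent for a local action $a$ of $A_2$:*

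- *$u$ can take a local-action edge labelled $a$ and reach $A_2$-part $q_1$;*
- *$(S,q)\xrightarrow{a}(S,q_1)$;*
- *$A_2$ can make the step $(p,q)\xrightarrow{a}(p,q_1)$.*

*(b) If $P_d(S)\neq\emptyset$, then $u$ can let time $d$ pass, taking only ticks, if and only if $(S,q)\xrightarrow{d}(P_d(S),q+d)$. If $p\xrightarrow{d}$ in $T$, both are equivalent to $(p,q)\xrightarrow{d}$.*

*(c) Let $p\xrightarrow{(a,p_1)}p_1$ in $T$, with $p\in r_1$ and $p_1\in r_2$. Then $u$ can join the synchronisation $(r_1,a,r_2)$, loading from $p_1$ and reaching $A_2$-part $q_1$, if and only if $(p,q)\xrightarrow{(a,p_1)}(p_1,q_1)$.*

*In the three cases, the new state of $A_2'$ represents $(S,q_1)$, $(P_d(S),q+d)$ and $(P_0(p_1),q_1)$, respectively.*

*Proof.* (a) Consider a local edge $m\xrightarrow{g,a,\lambda}m_1$. By Lemma 1, it has a copy whose guard holds at $u$ exactly when $w\models g^Y$ and some state of $S$ satisfies $g^X\wedge I_{m_1}^X$. Add the requirement that $I_{m_1}^Y$ holds after the reset. Together, these conditions say that the edge can be taken in $N$ from some state of $S\times\{q\}$.

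In that case (A) gives $(S,q)\xrightarrow{a}(S,q_1)$. So the current slot is safe for $m_1$, and the $Z$-conjuncts of the target invariant hold too. This proves the first equivalence. The second is (A).

(b) All the statements are equivalent to
$$w+d\models I_m^Y,\quad\text{and every slot that meets }[t,t+d]\text{ is safe for }m.\tag{$*$}$$
For $u$, this follows from the definition of the invariants, since the current slot is safe.

If $(*)$ holds, every local path of duration $d$ from $S$ respects $I_m$, and so is a path of $N$. This gives the stated steps of $C$ and $N$.

Conversely, either of those steps gives $w+d\models I_m^Y$, and gives $(S,q)\xrightarrow{e}$ for every $e\le d$. By (D), all states of $P_e(S)=P_{t+e}(p_0)$ then satisfy $I_m^X$. By Lemma 1, this is $(*)$.

(c) The regions $r_1$ and $r_2$ decide $g^X$ and $I_{m_1}^X$. The $Y$-constraints are unchanged, and the freshly loaded clocks satisfy the $Z$-conjuncts.

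For the last assertion, use the witnesses $(p_0,t)$, $(p_0,t+d)$ and $(p_1,0)$. ∎

Now, whenever $u$ represents $(S,q)$, relate

- the state $(p',u)$ of $N'$ to the state $(\pi p',q)$ of $N$, if $\pi p'\in S$;
- the state $(S',u)$ of $C'$ to the state $(S,q)$ of $C$, if $\pi S'=S$.

Both relations contain the initial pair. In both, a tick is matched by no move.

For the first relation, local actions of $A_1'$ and $A_1$ match through $\pi$, and they stay within $S=P_0(S)$. Lemma 2 matches all remaining steps in both directions, after a due tick has been taken if necessary.

For the second relation, recall that $A_2'$ does not test $X$. A local step of $u$ therefore leaves $S'$ unchanged. A delay $d$ of $u$, with or without ticks, is possible in $C'$ exactly when $P_d(S')\ne\emptyset$, and it replaces $S'$ by $P_d(S')$. Since $\pi$ commutes with $P_d$, parts (a) and (b) match these steps in both directions. Part (c), applied to each $p\in S$, matches the synchronisations.

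Hence $N'\approx N$ and $C'\approx C$. This proves part 1 of the theorem. ∎

## 5. Proof of necessity

Let $A_1',A_2',\psi$ be any witnesses to the definition. Since they share no clocks, the two automata run independently between synchronisations. In particular, every reachable state $(S',q')$ of $C'$ satisfies $P_0(S')=S'$.

Fix an initial path of $C$, with labels $\alpha_1,\dots,\alpha_n$, that ends in $(S,q)$. Let $p\in S$. Unfolding the definition of $C$ backwards gives a run $\rho$ of $N$ that ends in $(p,q)$. Erasing the local actions of $A_1$ from $\rho$, and grouping its delays, gives back $\alpha_1,\dots,\alpha_n$.

Since $N'\approx N$, some run $\rho'$ of $N'$ matches $\rho$ and ends in a state
$$(p',q')\approx(p,q).$$

Erase the local actions of $A_1'$ from $\rho'$. What remains induces a path of $C'$: the current state of $A_1'$ stays in the current set, because that set is closed under $P_0$. This path consists of weak steps labelled $\alpha_1,\dots,\alpha_n$, and ends in some $(S',q')$.

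Since $C'\approx C$, the system $C$ can match this path. As $A_2$ is deterministic, $C$ has no silent steps and at most one successor for each label. Also, its consecutive delays add up. So the matching path ends in $(S,q)$, and $(S',q')\approx(S,q)$. For every local action or delay $\alpha$, it follows that
$$(S,q)\xrightarrow{\alpha}\quad\text{implies}\quad q'\overset{\alpha}{\Longrightarrow}\ \text{ in }A_2'\text{ alone}.\tag{$\dagger$}$$

**Actions.** Let $(S,q)\xrightarrow{a}(S_1,q_1)$ with $a$ local. By $(\dagger)$, the state $(p',q')$ can weakly perform $a$, and hence so can $(p,q)$. The system $N$ has no silent steps, and the $a$-edge is unique. So $(p,q)\xrightarrow{a}(p,q_1)$, that is, $p\in S_1$. Since $p\in S$ was arbitrary, (A) holds.

**Delays.** Let $(S,q)\xrightarrow{d}(S_1,q+d)$. Project $\rho'$ onto $A_1'$, and match the projection in $T$. This gives a reachable state $p^*\approx p'$.

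Let $\theta$ be any local path of duration $d$ from $p^*$. Then $p'$ can match $\theta$. By $(\dagger)$, $q'$ can meanwhile wait for time $d$, using only silent actions. So $(p',q')$ can match $\theta$, and hence so can $(p,q)$. Thus $N$ has a local path from $(p,q)$ with the same actions, action times and duration as $\theta$.

- If $A_1$ can always wait, such a $\theta$ exists. This proves (D₀).
- If $A_1$ is locally deterministic, the endpoint of a path of $T$ is determined by its start, its timed actions and its duration. (Synchronisation labels contain their target states.) Hence $p^*=p$, and the path found in $N$ takes $A_1$ to the endpoint of $\theta$. As $p$ and $\theta$ were arbitrary, $S_1=P_d(S)$. This proves (D).

If no invariant of $A_2$ tests $X$, then (D) is automatic, as noted in Section 2. This proves part 2 of the theorem. ∎

## 6. Why the printed statement must be amended

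In all four examples, $A_2$ is deterministic, both automata are non-Zeno, and there are no synchronisations. Guards and invariants that are not mentioned are true.

**Example 1: (A) and (D₀) are not sufficient.** Let $A_1$ have one location, with a loop labelled $b$ that has guard $x\ge1$ and resets $x$. Let $A_2$ have one location, with invariant $x\le1$, and no edges.

Condition (A) is vacuous. Condition (D₀) holds, because $A_1$ can take $b$ whenever $x=1$.

Both $T$ and $C$ can initially delay for time 2. If witnesses existed, $A_1'$ and $A_2'$ could therefore each wait for time 2 without a visible action, and so could $N'$. But $N$ cannot. Hence $A_2$ needs to read $x$.

**Example 2: (D₀) is not necessary.** Let $A_1$ have a single edge $\ell_0\xrightarrow{b}\ell_1$, where $\ell_1$ has invariant $x\le1$. Let $A_2$ have one location and no edges or constraints.

No clock is shared, so the network is its own witness. The initial state of $C$ can delay for time 2. But its set contains $(\ell_1,0)$, which cannot.

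**Example 3: necessity can fail if $A_1$ has a silent edge.** Let $A_1$ start in $\ell_0$, with invariant $x\le1$, and have the single edge $\ell_0\xrightarrow{x=1,\ \varepsilon,\ \{x\}}\ell_1$. Let $A_2$ have a single edge $m_0\to m_1$, labelled $a$ and guarded by $y=1\wedge x=0$.

At time 1 we have $S=\{(\ell_0,1),(\ell_1,0)\}$, and only the second state enables $a$. So (A) fails.

Nevertheless, keeping $A_1$ and deleting the test $x=0$ gives a witness. Both contextual systems allow all delays, and a single $a$ at time 1. The only new behaviour of $N'$ is to perform $a$ just before the forced silent edge. The system $N$ matches this by $\varepsilon$ followed by $a$. The resulting states are weakly bisimilar, since each can weakly delay for any time and has no visible action left.

**Example 4: without a side condition, neither delay clause is necessary.** Let $A_1$ start in $\ell_0$, with invariant $x\le1$. It has three edges from $\ell_0$, all labelled $b$ and guarded by $x=1$:

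- one to $\ell_1$, resetting $x$;
- one to $\ell_1$, without a reset;
- one to $\ell_2$, without a reset, where $\ell_2$ has invariant $x\le2$.

Let $A_2$ have one location, with invariant $x\le2$, and no edges.

At time 1, the system $C$ can delay for time 2, and its set contains $(\ell_1,1)$. That state can delay for time 2 in $T$, but not in $N$. So both (D) and (D₀) fail.

Now keep $A_1$, and replace the invariant of $A_2$ by $y\le3$. Both contextual systems allow exactly the delays up to total time 3. After the three $b$-edges only delays remain, of maximal lengths $2,1,1$ in $N$ and $2,2,1$ in $N'$. Hence $N'\approx N$, and $A_2$ does not need to read $x$.

## References

1. R. Alur and D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126(2):183–235, 1994.
2. S. Balaguer and T. Chatain. Avoiding shared clocks in networks of timed automata. *Logical Methods in Computer Science* 9(4:13):1–26, 2013. arXiv:1310.5558. Conference version: CONCUR 2012, LNCS 7454.
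3. V. Bruyère, E. Dall'Olio and J.-F. Raskin. Durations and parametric model-checking in timed automata. *ACM Transactions on Computational Logic* 9(2), 2008.
4. L. Clemente, S. Lasota and R. Piórkowski. Determinisability of one-clock timed automata. CONCUR 2020. arXiv:2007.09340.
5. M. Fränzle, K. Quaas, M. Shirmohammadi and J. Worrell. Effective definability of the reachability relation in timed automata. *Information Processing Letters* 153, 2020. arXiv:1903.09773.
6. A. Rosenmann. The timestamp of timed automata. arXiv:1412.5669.
7. S. Tripakis. Fault diagnosis for timed automata. FTRTFT 2002, LNCS 2469.
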